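\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{proofofclaim}{Proof of claim}
\newcommand*{\QEDclaim}{\hfill\ensuremath{\diamondsuit}}

\DeclareMathOperator{\fw}{fw}
\newcommand{\surf}{\Sigma}

\title{Face covers and rooted minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{face cover} of an embedded graph with designated \emph{root} vertices is a set of faces whose boundaries contain all the roots. Fiorini, Kober, Seweryn, Shantanam and Yuditsky proved that a $3$-connected graph with no rooted $K_{2,t}$ minor has a face cover of size $O(t^4)$ in the plane, and of size $O(gt^4)$ in a surface of Euler genus $g \ge 1$ when the face-width exceeds an exponential function of $g$. We give a short proof of both results. It yields the bound $9t^2$ in the plane, which is optimal up to a constant factor, and the bound $36gt^2$ in every other surface as soon as the face-width is at least $13$.
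\end{abstract}

\section{Introduction}

Consider a \emph{rooted graph} $(G,R)$, that is, a graph $G$ with a set $R \subseteq V(G)$ of \emph{roots}, and suppose that $G$ is embedded in a surface. A set of faces \emph{covers} the vertices on their boundaries, and it is a \emph{face cover} if it covers $R$. A \emph{rooted $K_{2,t}$-model} consists of disjoint connected vertex sets $X_1, X_2, Y_1, \ldots, Y_t$ such that every $Y_j$ contains a root and has a neighbor in both $X_1$ and $X_2$. If there is such a model, then $(G,R)$ has a \emph{rooted $K_{2,t}$ minor}.

In the plane, a large rooted $K_{2,t}$ minor rules out a small face cover. B\"ohme and Mohar~\cite{BM02} established a converse for $3$-connected graphs, with a bound exponential in $t$. Fiorini, Kober, Seweryn, Shantanam and Yuditsky~\cite{FKSSY25} lowered the bound to $O(t^4)$ and constructed examples that need $\Omega(t^2)$ faces. Our proof of their planar theorem closes this gap.

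\begin{theorem} \label{thm:planar}
Every $3$-connected plane rooted graph with no rooted $K_{2,t}$ minor has a face cover of size at most $9t^2$.
\end{theorem}

An extension to other surfaces was stated by B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM08} and proved in~\cite[Theorem~2]{FKSSY25}. That proof gives $O(gt^4)$ faces in Euler genus $g$, and it requires face-width exponential in $g$. We obtain the following stronger form.

\begin{theorem} \label{thm:genus}
Let $(G,R)$ be a $3$-connected rooted graph with no rooted $K_{2,t}$ minor. For every embedding of $G$ with face-width at least $13$ in a surface of Euler genus $g \ge 1$, there is a face cover of size at most $36gt^2$.
\end{theorem}

We have not tried to optimize the number $13$. By an example in~\cite{FKSSY25}, it cannot be replaced by $2$. We refer to the same paper for the applications of these theorems to the genus of apex graphs and to the integer programs studied by Aprile \emph{et al.}~\cite{AFJKSWY25}.

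Let us compare the two proofs. The one in~\cite{FKSSY25} has three stages. The plane is handled with the packing and covering theorem of Bienstock and Dean~\cite{BD92} and with Felsner's Schnyder embeddings~\cite{Fel01}. The projective plane needs the grid theorem of Gitler, Hlin\v{e}n\'y, Lea\~nos and Salazar~\cite{GHLS08}. The remaining surfaces are split into nested pairs of planar and projective pieces by means of Yu's planarization theorem~\cite{Yu97}. We use none of these four results. Beyond textbook facts, we need only Kant's canonical ordering~\cite{Kan96}.

In the plane, one application of Dilworth's theorem places the roots on fewer than $t$ directed paths, and the roots on each path are covered by fewer than $9t$ faces. The digraph involved is the \emph{frame} of a canonical ordering. Bose, Dujmovi\'c, Hurtado, Langerman, Morin and Wood~\cite{BDHLMW09} introduced it for triangulations, and exploited its chains and antichains to untangle drawings. We also borrow a counting step from the work of Daligault and Thomass\'e~\cite{DT09} on directed trees with many leaves.

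For other surfaces we keep the plan of~\cite{FKSSY25}, which is to cover the graph by $O(g)$ pieces and turn each into a $3$-connected minor, but the pieces are found directly. We cut the surface along shortest paths into a polygon with at most $4g$ sides, and assign each vertex to a nearest side. The vertices assigned to one side lie inside a disk of the original surface, where Theorem~\ref{thm:planar} applies. One argument serves for all surfaces, orientable or not.

Section~\ref{sec:background} collects the background. Theorems~\ref{thm:planar} and~\ref{thm:genus} are proved in Sections~\ref{sec:planar} and~\ref{sec:genus}, respectively.

\section{Background} \label{sec:background}

\subsection{Graph terminology}

Graphs are finite and simple, and $t$ is a positive integer. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. The \emph{length} of a walk is its number of edges. We use two classical results. By Dilworth's theorem, a finite poset with no antichain of size $t$ is a union of at most $t-1$ chains. By Tur\'an's theorem, a graph with $n$ vertices and at most $n$ edges has an independent set of size at least $n/3$.

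\subsection{Canonical orderings}

\begin{theorem}[Kant~\cite{Kan96}] \label{thm:Kant}
Let $G$ be a $3$-connected plane graph. There are an edge $ab$ and a vertex $z$ on the outer face, and a partition of $V(G)$ into sets $V_0 = \{a,b\}, V_1, \ldots, V_m, V_{m+1} = \{z\}$, such that for $1 \le i \le m$ the graph $G_i := G[V_0 \cup \cdots \cup V_i]$ satisfies the following:
\begin{enumerate}[(i)]
\item $G_i$ is $2$-connected, and its outer cycle contains the edge $ab$ and all of $V_i$;
\item $V_i$ is a single vertex, or induces a path whose vertices all have degree $2$ in $G_i$;
\item every vertex of $V_i$ has a neighbor in $V_{i+1} \cup \cdots \cup V_{m+1}$.
\end{enumerate}
\end{theorem}

Such a partition is a \emph{canonical ordering}. We say that the vertices of $V_i$ have \emph{rank} $i$.

\subsection{Graphs on surfaces}

We use the terminology of Mohar and Thomassen~\cite{MT01}. Surfaces are compact, connected and without boundary. The \emph{face-width} $\fw(G)$ of a graph $G$ embedded in a surface $\surf$ is the least number of vertices on a non-contractible simple closed curve that meets $G$ only in vertices. We need three standard facts. Two facial cycles of a $3$-connected plane graph intersect in a vertex, in an edge, or not at all~\cite{MT01}. If $G$ is $2$-connected and $\fw(G) \ge 2$, then the closure of each face is a closed disk bounded by a cycle~\cite{MT01}. Every contractible cycle bounds a closed disk~\cite{Eps66}.

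Suppose that $G$ is $2$-connected and $\fw(G) \ge 2$. The \emph{radial graph} $\Gamma$ has the vertices and the faces of $G$ as its vertices, and joins each face to the vertices on its boundary. Drawing these edges inside the faces embeds $\Gamma$ in $\surf$ \emph{cellularly}, that is, with all faces open disks. A shortest non-contractible closed walk in $\Gamma$ is a cycle, and a cycle of length $2k$ in $\Gamma$ meets $G$ in just $k$ vertices. Hence
\begin{equation} \label{eq:short}
\text{every closed walk in $\Gamma$ of length less than $2\fw(G)$ is contractible.}
\end{equation}

The next lemma is the usual tree--cotree construction applied to a breadth-first search tree, see Eppstein~\cite{Epp03} and Erickson and Whittlesey~\cite{EW05}.

\begin{lemma} \label{lem:cut}
Let $\Gamma$ be a graph cellularly embedded in a surface $\surf$ of Euler genus $g \ge 1$. Then $\surf$ can be cut along a subgraph $K$ of $\Gamma$ into a closed disk whose boundary vertices are covered by at most $4g$ subpaths of the boundary, each of them a copy of a shortest path of $\Gamma$.
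\end{lemma}

\begin{proof}
Let $T$ be a breadth-first search tree of $\Gamma$. Since $\surf - T$ is connected, some edges outside $T$ form a spanning tree of the dual graph. By Euler's formula, exactly $g$ edges belong to neither tree. Add them to $T$. The resulting graph has a single face, which is an open disk because it consists of the faces of $\Gamma$ glued along the dual tree. This remains true as we repeatedly delete vertices of degree $1$. Let $K$ be the graph that is left.

The facial walk of $K$ uses each edge twice and never immediately reverses an edge. Removing its $2g$ passages through the added edges therefore leaves $2g$ paths of $T$. Each of these splits, at its vertex closest to the root of $T$, into two (possibly trivial) shortest paths of $\Gamma$.
\end{proof}

\section{The planar case} \label{sec:planar}

Let $(G,R)$ be as in Theorem~\ref{thm:planar}, and fix a canonical ordering of $G$. Let $P_0$ be the edge $ab$, and for $1 \le i \le m$ let $P_i$ be the outer cycle of $G_i$ minus this edge. Direct all these paths from $a$ to $b$. Then $P_i$ arises from $P_{i-1}$ by replacing a subpath with a directed path $E_i$ whose set of inner vertices is $V_i$. Together, $E_i$ and the replaced subpath bound a closed disk $\Delta_i$, which contains all edges of $G_i$ with an end in $V_i$. If $|V_i| > 1$, then the interior of $\Delta_i$ is a face of $G$. So in all cases one face of $G$ covers $V_i$.

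The \emph{frame} is the digraph $D := P_0 \cup E_1 \cup \cdots \cup E_m$ on $V(G) - \{z\}$. Its bounded faces are the interiors of the disks $\Delta_i$. Each of its vertices lies on a directed $a$--$b$ path. It is acyclic, since each $E_i$ runs parallel to a directed path that is already present.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Write $u < v$ if $u \ne v$ and $D$ has a directed path from $u$ to $v$. Suppose that $R - \{a,b,z\}$ contains an antichain $A$ of size $t$, and put
\[
X_1 := \{v : v < r \text{ for some } r \in A\}, \qquad X_2 := \{v : v > r \text{ for some } r \in A\}.
\]
The sets $X_1$, $X_2$ and $A$ are disjoint. Every vertex of $X_1$ is joined to $a$ within $X_1$, every vertex of $X_2$ is joined to $b$ within $X_2$, and every root in $A$ has a neighbor in both sets. This is a rooted $K_{2,t}$-model, a contradiction. By Dilworth's theorem, $R - \{a,b,z\}$ is thus contained in the union of at most $t-1$ directed $a$--$b$ paths other than $P_0$.

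Fix one such path $P$. We show that $9(t-1)$ faces cover the roots among its inner vertices. As the outer face covers $a$, $b$ and $z$, this gives a face cover of size at most $9(t-1)^2 + 1 \le 9t^2$.

Let $\Delta$ be the closed disk bounded by $P \cup P_0$, and let $X$ be the set of vertices outside $\Delta$. Note that $z \in X$. The first claim adapts an observation of Bose \emph{et al.}~\cite{BDHLMW09}.

\begin{claim} \label{claim:below}
If $1 \le i \le m$ and $\Delta$ contains a vertex $v \in V_i$, then $\Delta_i \subseteq \Delta$.
\end{claim}

\begin{proofofclaim}
The interior of $\Delta_i$ is a face of $D$ incident to $v$, so we may assume that $v$ is on $P$. After a reflection if necessary, the outer face lies to the right of $P_0$. Then $\Delta$ lies to the right of $P$, and $\Delta_i$ to the right of $E_i$. Each edge added to $D$ at $v$ after $E_i$ is inserted on the left of the current path $P_j$, between its incoming and its outgoing edge. So, turning clockwise around $v$ from the angle of $\Delta_i$, we meet first all incoming and then all outgoing edges. This angle is therefore to the right of every directed path through $v$, and in particular of $P$. \QEDclaim
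\end{proofofclaim}

By Claim~\ref{claim:below}, if a vertex lies in $\Delta$, then so do all its edges to vertices of smaller or equal rank. This has two consequences. First, the neighbors of larger rank of a vertex in $X$ are again in $X$. Following such neighbors leads to $z$, so $X$ is connected. Second, every edge not contained in $\Delta$ has an end in $X$. Call an inner vertex of $P$ an \emph{exit} if it has a neighbor in $X$.

\begin{claim} \label{claim:climb}
An inner vertex $v$ of $P$ that is not an exit is joined by an edge of $P$ to a vertex of larger rank.
\end{claim}

\begin{proofofclaim}
Let $i$ be the rank of $v$. Then $v$ has a neighbor of some rank $j > i$, and this neighbor is in $\Delta$. By Claim~\ref{claim:below}, $v \in \Delta_j \subseteq \Delta$. Hence $P$ does not use both edges of $E_i$ at $v$, for otherwise $\Delta$ would coincide with $\Delta_i$ near $v$. Every other edge of $D$ at $v$ leads to a vertex of larger rank. \QEDclaim
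\end{proofofclaim}

Choose one such edge for each inner vertex that is not an exit. Starting at any inner vertex $v$ and following the chosen edges, we trace a subpath of $P$ that has strictly increasing ranks and ends at an exit. We call its vertex set $Y_v$ the \emph{run} of $v$. (If $v$ is an exit, then $Y_v = \{v\}$.) Runs avoid $a$ and $b$, and runs with different exits are disjoint. The runs with a given exit are covered by two faces. Indeed, they lie in the two subpaths of $P$ going from this exit to the next exit or end of $P$. No edge leaves $\Delta$ at an inner vertex of such a subpath, so the subpath lies on a single face.

Let $S$ be a maximal set of roots in $P - \{a,b\}$ that have distinct ranks and whose runs have distinct exits. Every root in $P - \{a,b\}$ shares its rank or its exit with a member of $S$, so $3|S|$ faces cover all these roots. It remains to prove the following.

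\begin{claim} \label{claim:count}
$|S| \le 3(t-1)$.
\end{claim}

\begin{proofofclaim}
For $r \in S$ we define two paths starting at $r$. The \emph{backward} path always steps from a vertex of rank $i$ to its predecessor on $E_i$, and the \emph{forward} path to its successor on $E_i$. Each stops as soon as it reaches $\{a,b\}$ or a run $Y_s$ with $s \in S - \{r\}$. Both paths stay in $\Delta$ by Claim~\ref{claim:below}. Ranks do not increase along them, so they meet $Y_r$ only in $r$. For the same reason, and because the ranks in $S$ are distinct, if one of them ends in $Y_s$ then $s$ has smaller rank than $r$.

Suppose that the backward path ends in $Y_s$ and the forward path in $Y_{s'}$. Since $D$ is acyclic, $Y_s$ comes before $r$ on $P$ and $Y_{s'}$ comes after $r$, so $s \ne s'$. In this case, join $s$ and $s'$ by an edge. Doing so for every $r$ gives a graph on $S$ with at most $|S|$ edges. As in~\cite{DT09}, we take an independent set $I$ of this graph with $|I| \ge |S|/3$.

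Delete from $G$ the set $X$ and the runs $Y_s$ with $s \in I$, and let $X'$ be the vertex set of the component containing the edge $ab$. We show by induction on the rank that every $r \in S$ has a neighbor in $X'$. Since $I$ is independent, one of the two paths from $r$ ends in $\{a,b\}$ or in a run $Y_s$ with $s \in S - I$. In the latter case $s$ has a neighbor in $X'$ by induction, so $Y_s \subseteq X'$. In both cases the path ends in $X'$ and none of its inner vertices was deleted. Hence its second vertex is in $X'$.

Now $X$, $X'$ and the runs $Y_r$ with $r \in I$ form a rooted $K_{2,|I|}$-model, so $|I| \le t-1$. \QEDclaim
\end{proofofclaim}

Thus $3|S| \le 9(t-1)$, as required.
\end{proof}

\section{The bounded genus case} \label{sec:genus}

Throughout this section, $G$ is a $3$-connected graph embedded with $\fw(G) \ge 13$ in a surface $\surf$ of Euler genus $g \ge 1$. Call a set $B \subseteq V(G)$ \emph{enclosed} if it is connected and lies in the interior of a closed disk bounded by a cycle of $G$. We first apply Theorem~\ref{thm:planar} to enclosed sets, and then cover $V(G)$ by $4g$ of them.

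\subsection{Enclosed sets}

\begin{lemma} \label{lem:disk}
If $(G,R)$ has no rooted $K_{2,t}$ minor and $B$ is enclosed, then at most $9t^2$ faces of $G$ suffice to cover $R \cap B$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle bounding a disk with $B$ in its interior. We may enlarge $B$ to a component of $G - V(C)$. Since $G$ is $3$-connected, $B$ has at least three neighbors on $C$. Take $C$ together with all edges having an end in $B$, and suppress the vertices of $C$ that have no neighbor in $B$. This gives a plane graph $G'$, whose outer cycle $C'$ comes from $C$.

To see that $G'$ is $3$-connected, delete a set $Z$ of at most two vertices. If $Z \subseteq V(C')$, then $B$ remains connected, and all remaining vertices of $C'$ have a neighbor in $B$. Otherwise $C' - Z$ is connected, and each vertex of $B - Z$ has a path to $C$ in $G - Z$. Up to its first vertex on $C$, this is a path of $G' - Z$.

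Since $G$ contains a subdivision of $G'$, the rooted graph $(G', R \cap B)$ has no rooted $K_{2,t}$ minor. By Theorem~\ref{thm:planar}, at most $9t^2$ inner faces of $G'$ cover $R \cap B$. The boundary of such a face meets $C'$ in at most a vertex or an edge, so its vertices in $B$ are consecutive. As $G$ and $G'$ have the same edges at every vertex of $B$, these vertices also lie on one face of $G$.
\end{proof}

To recognize enclosed sets, we use a standard maximal disk argument.

\begin{lemma} \label{lem:criterion}
Let $B \subseteq V(G)$ be connected, and let $H$ be the union of the facial cycles that meet $B$. If every cycle of $H$ is contractible, then $B$ is enclosed.
\end{lemma}

\begin{proof}
The graph $H$ is $2$-connected, because consecutive faces around a vertex share an edge and adjacent vertices share a face. Among the closed disks bounded by cycles of $H$, let $\Delta$ be maximal under inclusion, and let $C$ be its boundary.

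Suppose that $H \not\subseteq \Delta$. By $2$-connectivity, $H$ has a path $Q$ that meets $\Delta$ exactly in its two ends. These ends split $C$ into paths $Q_1$ and $Q_2$. The cycle $Q \cup Q_1$ bounds a closed disk $\Delta'$, which either contains the interior of $\Delta$ or is disjoint from it. In the first case $\Delta' \supsetneq \Delta$. In the second case $\Delta \cap \Delta' = Q_1$, so $\Delta \cup \Delta'$ is a closed disk bounded by $Q \cup Q_2$. Both cases contradict maximality.

Hence $H \subseteq \Delta$. If a face incident to $B$ were outside $\Delta$, its boundary would have to be $C$, and $\surf$ would be a sphere. So all these faces are in $\Delta$, and $B$ is in the interior of $\Delta$.
\end{proof}

\subsection{Covering the graph by enclosed sets}

\begin{proposition} \label{prop:cover}
$V(G)$ is a union of at most $4g$ enclosed sets.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cut} to the radial graph $\Gamma$ of $G$. Cutting along $K$ turns $\surf$ into a closed disk $\Omega$, and $\Gamma$ into a graph $\Gamma'$ in $\Omega$. Let $\pi : \Omega \to \surf$ be the map that undoes the cutting. It is a homeomorphism from the interior of $\Omega$ onto $\surf - K$. We refer to the boundary paths given by the lemma as \emph{sides}.

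For a vertex $x$ of $\Gamma'$, let $d(x)$ be its distance in $\Gamma'$ to the boundary of $\Omega$. This is also the distance in $\Gamma$ from $\pi(x)$ to $K$. The \emph{cell} of a side $L$ is the set of vertices $x$ of $\Gamma'$ whose distance to $L$ equals $d(x)$. Every vertex of $\Gamma'$ lies in a cell. The cell of $L$ is connected, since it contains $L$ and all shortest paths from its vertices to $L$.

Fix a side $L$ with cell $A$, and let $B$ be the set of vertices of $G$ at distance at most $1$ from $\pi(A)$ in $\Gamma$. Thus $B$ consists of the vertices of $G$ in $\pi(A)$ and the vertices on the faces in $\pi(A)$. Since $\pi(A)$ is connected in $\Gamma$, the set $B$ is connected in $G$. The sets $B$ obtained from the different sides cover $V(G)$, so it suffices to show that $B$ is enclosed.

\begin{claim} \label{claim:lift}
Let $x,y \in A$, and let $W$ be a walk of length at most $6$ in $\Gamma$ from $\pi(x)$ to $\pi(y)$. Then $W$ is homotopic, with fixed ends, to $\pi(W')$ for some $x$--$y$ walk $W'$ in $\Gamma'$.
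\end{claim}

\begin{proofofclaim}
If $W$ avoids $K$, take $W' := \pi^{-1}(W)$. Otherwise $d(x) + d(y) \le 6$. Let $W'$ follow a shortest path from $x$ to $L$, ending at $x'$ say, then run along $L$ to a vertex $y'$ of $L$ nearest to $y$, and then follow a shortest path to $y$. The distance from $\pi(x')$ to $\pi(y')$ in $\Gamma$ is at most $d(x) + 6 + d(y) \le 12$. As $L$ is a copy of a shortest path, the middle part of $W'$ has length at most $12$. So $W$ and $\pi(W')$ form a closed walk of length at most $6 + 6 + 12 = 24$, which is contractible by~\eqref{eq:short}. \QEDclaim
\end{proofofclaim}

We now verify the condition of Lemma~\ref{lem:criterion}. Consider a cycle $v_1v_2 \cdots v_kv_1$ of $G$ in which each edge $v_iv_{i+1}$ lies on a face $f_i$ incident to $B$ (indices are taken modulo $k$). It is homotopic to the closed walk $v_1f_1v_2f_2 \cdots v_kf_kv_1$ of $\Gamma$. For each $i$, there is $x_i \in A$ such that $\pi(x_i)$ is at distance at most $2$ from $f_i$ in $\Gamma$. Insert at $f_i$ a detour along a shortest path to $\pi(x_i)$ and back along the same path. The closed walk now consists of walks from $\pi(x_i)$ to $\pi(x_{i+1})$, each of length at most $6$. By Claim~\ref{claim:lift}, it is homotopic to the image under $\pi$ of a closed walk in the disk $\Omega$. Hence the cycle is contractible, and $B$ is enclosed.
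\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Apply Lemma~\ref{lem:disk} to each of the sets given by Proposition~\ref{prop:cover}. The faces obtained form a face cover of size at most $4g \cdot 9t^2 = 36gt^2$.
\end{proof}

\end{document}
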